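# An elementary proof of the asymptotic formula for the Turaev–Viro invariants of the figure-eight knot

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wong and Au found the exact leading asymptotics of the Turaev–Viro invariants of the figure-eight knot complement. Their proof uses quantum dilogarithms, contour integrals, a saddle point theorem with parameters, and Poisson summation. We give a short real-variable proof that uses only Stirling's formula, the trapezoid rule, the alternating series bound and one Gaussian integral. We also give short proofs of their two companion results on individual colored Jones polynomials.

## 1. Introduction

Let $r=2N+1$ be odd, and put
$$h=\frac{2\pi}{r},\qquad q=e^{2ih}=e^{2\pi i/(N+1/2)},\qquad \sigma_j=2\sin jh .$$
For $1\le M\le N$, let $J_M=J_M(4_1;q)$ be the normalized colored Jones polynomial of the figure-eight knot, and let $\tilde J_M=(\sigma_M/\sigma_1)J_M$ be the unnormalized one. Write
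$$s=\frac{M}{N+1/2},\qquad \eta_r'=\frac{\sigma_1}{\sqrt r},\qquad V=\operatorname{Vol}(S^3\setminus 4_1),\qquad TV_r=TV_r\big(S^3\setminus 4_1,e^{2\pi i/r}\big).$$

**Theorem 1** (Wong–Au [WA, Theorem 8]). *For every fixed $\delta\in(0,1]$, as $r\to\infty$ through odd integers,*
$$TV_r\;\sim\;(\eta_r')^2\sum_{M:\;1-\delta\le s\le 1}|\tilde J_M|^2\;\sim\;\frac14\Big(\frac r2\Big)^{1/2}\Big|\frac{2}{\sqrt{-3}}\Big|^{3/2}e^{rV/2\pi}\;=\;\frac{\sqrt r}{2\cdot 3^{3/4}}\,e^{rV/2\pi}.$$

### Previous work

Detcherry, Kalfagianni and Yang [DKY] proved that $\frac{2\pi}{r}\log TV_r\to V$, as conjectured by Chen and Yang [CY]. Their estimate is elementary, but it gives neither the power of $r$ nor the constant.

The obstacle to a finer estimate is that the terms of the standard sum for $J_M$ have two peaks of the same exponential height, at $s=1$ and at $s=1/2$. Wong and Au proceed in three stages.

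1. Near $s=1$, they write $J_M$ as a contour integral of quantum dilogarithms and apply a saddle point theorem with parameters.
2. Near $s=1/2$, they prove exponential cancellation by Poisson summation and contour deformation.
3. They sum over $M$ by a second Laplace approximation.

I know of no simpler earlier proof of Theorem 1. Chen and Zhu [CZ] follow the same iterated saddle point method for fillings of the Whitehead link. Kakuta [Ka] finds the growth rate of $J_M$ for an explicit range of $s$, treating the alternating terms by quantum dilogarithms and Poisson summation. Kalfagianni, Marasinghe and Wong [KMW] use Gaussian approximation in $L^2$ to study gluings of two knot exteriors.

### What is new

The contribution of this paper is the proof in Section 2. It rests on two observations.

* **The peak at $s=1$ reduces to a single sequence.** The constant-sign part of $\sigma_MJ_M$ is, up to a factor $\pm r$, the autocorrelation of one positive sequence that does not depend on $M$. Stirling's formula shows that this sequence is asymptotically Gaussian. No family of saddle points is needed.
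* **The peak at $s=1/2$ needs no exponential cancellation.** Let $E$ be the order of the largest term. The first peak gives about $\sqrt r$ sums of size $\sqrt r\,E$, whose squares total about $r^{3/2}E^2$. Each alternating sum is $O(E)$ by the Leibniz bound, so all their squares total only $O(rE^2)$.

Section 3 is not needed for Theorem 1. It reproves the results of stages 1 and 2, namely [WA, Theorem 7 and Lemma 2]. We do not treat the evaluations at other values of $q$ in [WA, Theorems 5 and 6], which do not enter $TV_r$.

Several ingredients are known. The splitting into alternating and constant-sign terms appears in [Mu], which adapts an argument of Ekholm, and in [Ka]. The reflection identity for sine products is classical; see [AB] for its use with this knot. Real Euler–Maclaurin and Laplace estimates are standard for the Kashaev invariant of $4_1$, whose terms are all positive; see [GZ]. Alternating and constant-sign peaks are compared, for a different invariant, in [BWY].

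### Quoted facts

The proof of Theorem 1 quotes three exact identities. They are also the starting point of [WA], and none involves asymptotics.

* The Habiro–Lê formula (see [Ma]), evaluated at our $q$:
$$J_M=\sum_{k=0}^{M-1}(-1)^k\prod_{l=1}^k\sigma_{M-l}\,\sigma_{M+l}.$$
* The formula $TV_r=(\eta_r')^2\sum_{M=1}^N|\tilde J_M|^2$ of [DKY, Theorem 1.1].
* The volume formula $V=6\Lambda(\pi/3)=4\Lambda(\pi/6)$ (see [Mi]). Here $\Lambda(x)=-\int_0^x\log|2\sin t|\,dt$ is the Lobachevsky function, which satisfies $\Lambda(\pi-x)=-\Lambda(x)$.

Implied constants never depend on $r$, $M$ or a summation index. The letter $c$ denotes a positive constant that may change from line to line.

## 2. Proof of Theorem 1

Put
$$E=e^{V/2h}=e^{rV/4\pi},\qquad F_M=\sigma_MJ_M=\sum_{k=0}^{M-1}(-1)^k\prod_{j=M-k}^{M+k}\sigma_j .$$
Then $(\eta_r')^2|\tilde J_M|^2=F_M^2/r$. Fix $\delta\in(0,1]$, and let $\|\cdot\|$ be the Euclidean norm over the colors $1\le M\le N$ with $s\ge1-\delta$. We shall prove
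$$\|F\|^2\sim\frac12\Big(\frac r{\sqrt3}\Big)^{3/2}E^2. \tag{1}$$
This gives both equivalences of Theorem 1, because $TV_r=\|F\|^2/r$ when $\delta=1$.

### Step 1. An exact decomposition

We have $\sigma_j>0$ for $1\le j\le N$, and $\sigma_{r-j}=-\sigma_j$. Since $q$ is a primitive $r$-th root of unity,
$$\prod_{j=1}^{r-1}|\sigma_j|=\prod_{j=1}^{r-1}|1-q^j|=r. \tag{2}$$
Define
$$w_n=\frac1{\sigma_1\sigma_2\cdots\sigma_n}\quad(0\le n\le N),\qquad w_n=0\quad\text{for all other }n\in\mathbb Z .$$
Thus $w_0=1$, and $w_N=r^{-1/2}$ by (2).

Fix $M$, and let $t_k=\prod_{j=M-k}^{M+k}|\sigma_j|$ be the modulus of the $k$-th term of $F_M$. If $k<N-M$, this term is $(-1)^kt_k$.

If $k\ge N-M$, the product has exactly $M+k-N$ negative factors, so the term is $(-1)^{N-M}t_k$. In this case, divide (2) by the factors missing from $t_k$ and use $|\sigma_{r-j}|=|\sigma_j|$. This gives
$$t_k=r\,w_n\,w_{n+d},\qquad\text{where } n=M-k-1,\quad d=r-2M .$$
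The range $N-M\le k\le M-1$ is exactly the range where $n\ge0$ and $n+d\le N$. Therefore
$$F_M=A_M+(-1)^{N-M}B_M, \tag{3}$$
where
$$A_M=\sum_{0\le k<\min(M,\,N-M)}(-1)^kt_k,\qquad B_M=r\sum_{n\in\mathbb Z}w_nw_{n+d}.$$

### Step 2. The alternating part

In the range of $A_M$ we have $kh<\pi/2$. So the ratio
$$t_k/t_{k-1}=\sigma_{M-k}\,\sigma_{M+k}=\sigma_M^2-\sigma_k^2 \tag{4}$$
decreases with $k$, and the sequence $t_k$ consists of at most two monotone runs. An alternating sum of monotone positive terms has modulus at most its largest term. Hence $|A_M|\le2\max_kt_k$.

Each of these $t_k$ is a product of some of $\sigma_1,\dots,\sigma_N$. Write $\log^+=\max(\log,0)$. The function $\log^+(2\sin x)$ is Lipschitz on $[0,\pi]$, so
$$\log t_k\le\sum_{j=1}^N\log^+\sigma_j=\frac1h\int_{\pi/6}^{5\pi/6}\log(2\sin x)\,dx+O(1)=\frac V{2h}+O(1).$$
Thus $t_k=O(E)$ and $A_M=O(E)$, which gives
$$\|A\|=O(r^{1/2}E). \tag{5}$$

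### Step 3. The sequence $w_n$ is asymptotically Gaussian

Let $0<nh\le5\pi/6$. The function $\ell(x)=\log\frac{\sin x}{x}$ is smooth on $[0,5\pi/6]$, with $\ell(0)=0$. Stirling's formula and the trapezoid rule give, respectively,
$$\sum_{j=1}^n\log(2jh)=\frac1h\int_0^{nh}\log(2x)\,dx+\frac12\log(2\pi n)+O(1/n),$$
$$\sum_{j=1}^n\ell(jh)=\frac1h\int_0^{nh}\ell(x)\,dx+\frac12\ell(nh)+O(h).$$
The left sides add up to $-\log w_n$, and $h=O(1/n)$. Hence
$$w_n=\frac{\exp\big(\Lambda(nh)/h+O(1/n)\big)}{\sqrt{r\sin nh}}\qquad(0<nh\le5\pi/6). \tag{6}$$
For every other $n$ we have $w_n\le1$. Indeed, $w_0=1$, and if $5\pi/6<nh<\pi$ then $w_n=w_N\sigma_{n+1}\cdots\sigma_N\le w_N$.

On $[0,5\pi/6]$, the function $\Lambda$ increases up to $\pi/6$ and then decreases. At its maximum, $\Lambda(\pi/6)=V/4$ and $\Lambda''(\pi/6)=-\sqrt3$. In particular, $\Lambda(x)\le V/4-c(x-\pi/6)^2$ on this interval. Rescale by setting
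$$u_n=\sqrt{\frac r{2E}}\;w_n,\qquad x_n=\frac{nh-\pi/6}{\sqrt h},\qquad g(x)=e^{-\sqrt3\,x^2/2}.$$
Call $n$ *central* if $|x_n|\le\log r$. Then, uniformly in $n$,
$$u_n=(1+o(1))\,g(x_n)\ \text{ if $n$ is central},\qquad u_n=O(r^{-4})\ \text{ otherwise}. \tag{7}$$
The first estimate is Taylor's formula in (6), with error $O(\sqrt h\log^3r)$. For the second, the bounds just given yield $u_n=O(\sqrt r\,e^{-c\log^2r})$.

### Step 4. One Gaussian integral

We have $B_M=2E\sum_nu_nu_{n+d}$. The condition $s\ge1-\delta$ means $d\le\delta r$, so
$$\|B\|^2=4E^2\sum_{\substack{0<d\le\delta r\\ d\text{ odd}}}\ \sum_{m,n}u_m\,u_{m+d}\,u_n\,u_{n+d}.$$
There are at most $r^3$ nonzero terms, and the $u_n$ are bounded. By (7), the terms with a noncentral index contribute $O(1/r)$ to the triple sum.

If all four indices are central, then $d=O(\sqrt r\log r)$, so the condition $d\le\delta r$ is automatic for large $r$. By (7), such a term equals $(1+o(1))\,G(x_m,x_n,d\sqrt h)$, where
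$$G(x,x',y)=g(x)\,g(x+y)\,g(x')\,g(x'+y).$$
The points $(x_m,x_n,d\sqrt h)$ are the centers of a grid of boxes of size $\sqrt h\times\sqrt h\times2\sqrt h$ in the half-space $y>0$. The boxes with four central indices exhaust this half-space as $r\to\infty$. Since $G$ is the exponential of a negative definite quadratic form, its Riemann sums converge to its integral by dominated convergence.

Now $\int_{\mathbb R}g(x)g(x+y)\,dx=(\pi/\sqrt3)^{1/2}e^{-\sqrt3y^2/4}$. Therefore
$$\|B\|^2\sim\frac{4E^2}{2h^{3/2}}\int_0^\infty\frac{\pi}{\sqrt3}\,e^{-\sqrt3y^2/2}\,dy=\frac12\Big(\frac r{\sqrt3}\Big)^{3/2}E^2 .$$

So $\|B\|$ has order $r^{3/4}E$. By (3), (5) and the triangle inequality, $\|F\|=\|B\|+O(r^{1/2}E)$. This proves (1), and with it Theorem 1. ∎

## 3. The individual colored Jones polynomials

For $0\le\theta\le\pi/3$, put
$$\phi=\arccos\big(\cos\theta-\tfrac12\big)\in\big[\tfrac\pi3,\tfrac\pi2\big],\qquad V(\theta)=2\Lambda\Big(\frac{\phi+\theta}2\Big)+2\Lambda\Big(\frac{\phi-\theta}2\Big).$$
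It is known that $V(\theta)$ is the volume of the hyperbolic cone manifold with underlying space $S^3$, singular set $4_1$ and cone angle $\theta$; see [Mu, §1] or [Ka, §2.2]. As in [WA], this geometric fact is quoted only to interpret the exponent.

**Theorem 2** (cf. [WA, Theorem 7 and Lemma 2]).

**(a)** *Uniformly for $5/6\le s<1$, with $\theta=2\pi(1-s)$,*
$$J_M=(1+o(1))\,\frac{(-1)^{N-M}}{2\sin\pi s}\sqrt{\frac r{\sin\phi}}\;e^{rV(\theta)/4\pi}.$$

**(b)** *There are $\varepsilon,c>0$ such that $J_M=O(e^{-cr}e^{rV/4\pi})$ whenever $|\pi s-\pi/2|\le\varepsilon$.*

Both proofs use the crude estimate
$$\log w_n=\Lambda(nh)/h+O(\log r)\qquad(0\le n\le N). \tag{8}$$
It follows by comparing the sum with the integral: $\log(2\sin x)$ has total variation $O(\log r)$ on $[h,Nh]$, and $\Lambda(h)/h$ and $\log\sigma_1$ are $O(\log r)$.

### Proof of (a)

Here $t_0=\sigma_M=2\sin\pi s\le1$. By (4), the terms of $A_M$ decrease in modulus, so $|A_M|\le1$.

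To estimate $B_M$, note that $dh=\theta$. On $[0,\pi-\theta]$, put $f(x)=\Lambda(x)+\Lambda(x+\theta)$. Then
$$f'(x)=-\log\big(4\sin x\sin(x+\theta)\big)=-\log\big(2\cos\theta-2\cos(2x+\theta)\big).$$
So $f$ increases up to $x_*=(\phi-\theta)/2$, then decreases, and then increases to $f(\pi-\theta)=-\Lambda(\theta)\le0\le f(0)$. Its unique global maximum is therefore at $x_*$, where
$$f(x_*)=\tfrac12V(\theta)>0,\qquad f''(x_*)=-4\sin\phi,\qquad 4\sin x_*\sin(x_*+\theta)=1.$$
Since $\theta$ ranges over a compact interval, $x_*$ and $V(\theta)$ are bounded away from $0$, and $f(x)\le f(x_*)-c(x-x_*)^2$ with $c$ independent of $\theta$. Also $x_*+\theta\le5\pi/12$.

By (8), the terms of $B_M$ with $|nh-x_*|>\sqrt h\log r$ sum to $o(e^{f(x_*)/h})$. For the other terms, (6) and Taylor's formula give, uniformly,
$$r\,w_nw_{n+d}=(2+o(1))\,e^{f(x_*)/h}\exp\Big(-\frac{2\sin\phi}{h}(nh-x_*)^2\Big).$$
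Summing this Gaussian as in Step 4, we get
$$B_M=(2+o(1))\sqrt{\frac{\pi}{2h\sin\phi}}\;e^{f(x_*)/h}=(1+o(1))\sqrt{\frac r{\sin\phi}}\;e^{rV(\theta)/4\pi}.$$
Now use (3) and divide by $\sigma_M$. ∎

**Remark.** Wong and Au state (a), for $s$ sufficiently close to $1$, in terms of
$$\Phi(z)=\frac{\operatorname{Li}_2(e^{2\pi i(s-z)})-\operatorname{Li}_2(e^{2\pi i(s+z)})}{2\pi i}+2\pi i(1-s)z$$
at its critical point $z=1-\phi/2\pi$. The identity $\operatorname{Li}_2(e^{2ix})=\pi^2/6-x(\pi-x)+2i\Lambda(x)$, valid for $0\le x\le\pi$, gives
$$\Phi(z)=\frac{V(\theta)}{2\pi}+\frac{i\theta}2,\qquad \Phi''(z)=-4\pi\sin\phi .$$
Thus (a) reads
$$J_M\sim\frac{(N+\frac12)^{1/2}}{i\sin\pi s}\cdot\frac{\sqrt{2\pi}\,e^{(N+1/2)\Phi(z)}}{\sqrt{-\Phi''(z)}}.$$
This is their formula. The radical $\sqrt{\Phi''}$ printed there must be read as $\sqrt{-\Phi''}$, since $J_M$ is real.

### Proof of (b)

We apply Euler's transformation of alternating series. Put $y=Mh=\pi s$ and $\rho(z)=4\sin^2y-4\sin^2z$. By (4), $t_{k+1}=\rho(kh+h)\,t_k$.

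When $y=\pi/2$ we have $\rho(\pi/3)=1$. So we can fix $0<\varepsilon<\pi/12$ such that, whenever $|y-\pi/2|\le\varepsilon$,
$$|\rho(z)-1|\le\tfrac12\qquad\text{for all complex $z$ with }|z-\pi/3|\le3\varepsilon .$$
For such $y$ we have $\sigma_M\ge1$, so it suffices to bound $A_M$ and $B_M$.

Since $dh=2\pi-2y>5\pi/6$, we have $w_{n+d}\le1$ for $n\ge0$. Also $w_n=O(\sqrt E)$ by (7). Hence $B_M=O(r^2\sqrt E)$, which is small enough.

In $A_M$ we have $t_k=\sigma_{M-k}\,w_{M-k}/w_{M+k}$, so (8) gives
$$\log t_k=\frac{\Lambda(y-kh)-\Lambda(y+kh)}h+O(\log r).$$
On $[0,\pi]$, the function $\Lambda$ attains its maximum $V/4$ only at $\pi/6$, and its minimum $-V/4$ only at $5\pi/6$. Therefore
$$t_k=O(e^{-cr}E)\qquad\text{if }|kh-\pi/3|\ge\varepsilon/2. \tag{9}$$
Let $a$ and $b$ be the least and greatest integers $k$ with $|kh-\pi/3|\le\varepsilon$. For large $r$, both lie in the range of $A_M$ and satisfy the condition in (9). It remains to bound $\sum_{k=a}^{b-1}(-1)^kt_k$.

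Define entire functions by
$$\psi_0=1,\qquad \psi_{p+1}(z)=\tfrac12\big(\psi_p(z)-\rho(z+h)\,\psi_p(z+h)\big).$$
We claim that for $0\le p\le P=\lfloor\varepsilon/h\rfloor$,
$$|\psi_p|\le(3/4)^p\quad\text{on the disc }D_p=\{|z-\pi/3|\le3\varepsilon-2ph\}.$$
This holds for $p=0$. Suppose it holds for some $p<P$, and let $z\in D_{p+1}$. The segment $[z,z+h]$ lies in $D_p$ at distance at least $h$ from the boundary. Cauchy's derivative estimate then gives $|\psi_p(z)-\psi_p(z+h)|\le(3/4)^p$. Together with $|\rho-1|\le\frac12$, this yields $|\psi_{p+1}(z)|\le\frac12(1+\frac12)(3/4)^p$, proving the claim.

Put $t_k^{(p)}=t_k\,\psi_p(kh)$ and $S_p=\sum_{k=a}^{b-1}(-1)^kt_k^{(p)}$. Then $t_k^{(p+1)}=\frac12\big(t_k^{(p)}-t_{k+1}^{(p)}\big)$, so the difference of consecutive sums telescopes:
$$S_p-S_{p+1}=\tfrac12\big((-1)^at_a^{(p)}-(-1)^bt_b^{(p)}\big).$$
All points $kh$ with $a\le k\le b$ lie in $D_P$. Summing over $p<P$ gives
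$$|S_0|\le2(t_a+t_b)+(3/4)^P\sum_{k=a}^{b-1}t_k=O(e^{-cr}E),$$
by (9) and the bound $t_k=O(E)$ of Step 2. ∎
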